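\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\LS}{\ensuremath{\mathsf{LOGSPACE}}}
\newcommand{\nf}{\operatorname{nf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\name}{\operatorname{name}}
\newcommand{\eps}{\varepsilon}

\title{Conjugacy and Normal Forms for 3-Manifold Groups\\ in Logarithmic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

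\begin{abstract}
In the fundamental group of a compact 3-manifold, the word problem asks whether a loop is contractible, and the conjugacy problem asks whether two loops are freely homotopic. These groups were recently shown to be linear, which places their word problem in \LS. Linearity gives no such bound for conjugacy. That problem is decidable by work of Pr\'eaux, but its space and parallel complexity have remained open.

We prove that the conjugacy problem of every compact 3-manifold group is in \LS, and that a conjugator can be computed within the same bound. The manifold may be non-orientable and may have boundary.

We also show that each of these groups has a normal form computable in \LS. Both algorithms work with elements that are described by logarithmically many bits relative to the input word.

\paragraph{Keywords:} conjugacy problem, normal form, 3-manifold group, group acting on a tree, Logspace
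\end{abstract}

\section{Introduction}

A \emph{3-manifold group} is the fundamental group of a compact connected 3-manifold, orientable or not, with or without boundary. Knot groups and the groups of surface bundles over the circle are examples. By geometrization, every such group is assembled from a few geometric building blocks along finite groups and virtually abelian groups of rank two, see \cite{AFW}.

We consider three algorithmic problems for a fixed finitely generated group $G$.\\
\emph{Word problem}: given a word $w$, decide whether $w=1$ in $G$.\\
\emph{Conjugacy search problem}: given words $u$ and $v$, output a word $z$ with $z^{-1}uz=v$ in $G$, or report that there is none.\\
\emph{Normal form problem}: given a word $w$, output a word $\nf(w)$ which represents the same element of $G$ and depends only on that element.

For 3-manifold groups the word problem is well understood. Sisto and Zbinden \cite{SZ} solved it in nearly linear time. Wise \cite{Wise} and, independently, Wu and Ye \cite{WY} recently completed the proof that all 3-manifold groups are linear. Hence, by the theorem of Lipton and Zalcstein \cite{LZ}, the word problem is in \LS.

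This says nothing about conjugacy, which can be undecidable in a finitely generated linear group \cite{Miller}. Sela \cite{Sela} proved that conjugacy is decidable in knot groups. Pr\'eaux extended this to orientable 3-manifolds \cite{Pr1} and later to non-orientable ones \cite{Pr2}. The second step needs a separate argument, because decidability of conjugacy does not pass to overgroups of index two \cite{CM}. Pr\'eaux remarks in \cite{Pr2} that an efficient algorithm may be expected, and the survey \cite{AFW2} names complexity as the natural next question. Quadratic bounds on the length of conjugators are known for graph manifolds \cite{BD}. For relatively hyperbolic groups there are polynomial time algorithms, given such algorithms for the peripheral subgroups \cite{Bu,AS}. These results do not give small space bounds, even for hyperbolic manifolds.

Logspace algorithms for conjugacy are known for nilpotent groups \cite{MMNV,MW}, for graph products of groups having such algorithms \cite{DK}, and for generalized Baumslag-Solitar groups \cite{Weiss}. Logspace normal forms were studied by Elder, Elston and Ostheimer \cite{EEO}, who constructed them for free groups, solvable Baumslag-Solitar groups and many wreath products. We prove that all 3-manifold groups belong to both lists.

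\begin{maintheorem}\label{thm:A}
The conjugacy search problem of every 3-manifold group is in \LS. The same holds for every group that contains the fundamental group of a closed 3-manifold with finite index.
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
Every 3-manifold group has a normal form computable in \LS.
\end{maintheorem}

In particular, both problems are in $\mathsf{NC}^2$ and are solvable in polynomial time. The group is always fixed. We make no claim about the case where the manifold is part of the input.

As in \cite{Sela,Pr1}, we reduce conjugacy to questions about the geometric pieces. The difficulty is that a logspace machine can store neither a geodesic word nor a conjugator. We use that an \emph{arbitrary} path of length $n$ in hyperbolic space passes within distance $O(\log n)$ of every point of the geodesic between its ends. This gives a conjugator of the form $u'\beta v'^{-1}$, where $u'$ and $v'$ are prefixes of the input words. In the presence of cusps, $\beta$ may have polynomial word length, but it has a description with $O(\log n)$ bits. Conjugators of this shape were studied by Antol\'in and Sale \cite{AS} for geodesic words. The point here is that the input need not be made geodesic first. Along the decomposition tori, a rigidity estimate again leaves only polynomially many candidates. The same two facts allow us to make canonical choices for Theorem~\ref{thm:B}.

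Section~\ref{sec:prelim} fixes notation and collects what we need from complexity theory and topology. Section~\ref{sec:short} develops the short descriptions and computes Britton-reduced words. Theorem~\ref{thm:A} is proved in Section~\ref{sec:cp} and Theorem~\ref{thm:B} in Section~\ref{sec:nf}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Words and groups.}
Every group comes with a fixed finite symmetric generating set, and we read words as group elements. The word length of $h$ in $H$ is $|h|_H$. A subgroup $H\le G$ is \emph{undistorted} if $|h|_H=O(|h|_G)$. A \emph{conjugator} from $u$ to $v$ is an element $z$ with $z^{-1}uz=v$.

Throughout, $n\geq2$ bounds the length of the input. Implied constants depend only on the groups under consideration. A quantity is \emph{polynomial} if its absolute value is $n^{O(1)}$.

\subsection{Complexity}

\LS{} is the class of functions computed by deterministic Turing machines with $O(\log n)$ work space. It is closed under composition and under oracle calls. In particular, we can test every member of a family of words whose members are generated from descriptions with $O(\log n)$ bits. We call this a \emph{search}.

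Iterated addition, iterated multiplication, division and Chinese remaindering of binary integers are in \LS{} \cite{HAB}. So a product of $n$ matrices from a fixed finite set over a number field can be computed exactly. The sign of an element of a fixed real number field, given by binary coordinates with $N$ bits, can be computed as well. Indeed, a non-zero element has absolute value at least $2^{-O(N)}$, and fixed algebraic numbers can be approximated to this precision in \LS{} \cite{Je}.

\begin{theorem}[\cite{Wise,WY,LZ}]\label{thm:wp}
Every 3-manifold group is linear over $\mathbb C$. Every finitely generated linear group over $\mathbb C$ has word problem in \LS.
\end{theorem}

Linearity passes to subgroups and to overgroups of finite index. Thus all groups to which we apply our algorithms have word problem in \LS.

Finitely generated free groups have logspace normal forms, and having one is invariant under passing to subgroups and overgroups of finite index \cite{EEO}. Logspace normal forms and logspace conjugacy search both pass to retracts: apply the retraction to the output.

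\subsection{Groups Acting on Trees}

Let $G$ act on a tree with finitely many orbits of edges and with finitely generated stabilizers. We allow inversions. Edges are oriented, and $\bar\theta$ is the reverse of $\theta$.

For each orbit $a$ of vertices choose a representative $x_a$, with stabilizer $H_a$. For each orbit $e$ of edges choose a representative $\eps_e$ that starts at some $x_{\iota(e)}$, and let $T_e\le H_{\iota(e)}$ be its stabilizer. Let $\bar e$ be the orbit of the reversed edges; $\bar e=e$ is possible. Choose $y_e\in G$ with $y_e\eps_{\bar e}=\overline{\eps_e}$. Then $y_ey_{\bar e}\in T_e$, and $\phi_e(t)=y_e^{-1}ty_e$ is an isomorphism $T_e\to T_{\bar e}$.

\paragraph{Path words.}
A \emph{path word} from $a$ to $b$ is a word
\[ w=g_0\,y_{e_1}\,g_1\cdots y_{e_m}\,g_m \]
in which $g_i$ is a word over the generators of $H_{a_i}$, where $a_0=a$, $a_m=b$, $\iota(e_i)=a_{i-1}$ and $\iota(\bar e_i)=a_i$. Write $w_i$ for the prefix that precedes $y_{e_i}$. The edges $\theta_i=w_i\eps_{e_i}$ form a path from $x_a$ to $wx_b$. We call $w$ \emph{reduced} (or Britton-reduced) if this path is a geodesic, and \emph{closed} if $a=b$.

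For all $a$ and $b$, every element of $G$ is represented by a reduced path word from $a$ to $b$. We fix a base orbit $a_0$ and turn inputs into closed path words by substituting one for each generator.

The \emph{size} of an edge $\eta$ starting at $x_a$ is the least $|g|_{H_a}$ such that $\eta=g\eps_f$ for some $f$.

\begin{definition}\label{def:rigid}
The action is \emph{rigid} if the following hold for every $e$.
\begin{itemize}
\item[(R1)] $T_e$ is virtually abelian and undistorted in $G$.
\item[(R2)] Let $\eta\ne\eps_e$ start at $x_{\iota(e)}$, let $\eta'\neq\eps_{\bar e}$ start at $x_{\iota(\bar e)}$, and let $t\in T_e$. If $\eta$, $t\eta$, $\eta'$ and $\phi_e(t)\eta'$ have size at most $n$, then $|t|_{T_e}$ is polynomial.
\end{itemize}
\end{definition}

Actions with finite edge stabilizers are rigid. By (R2), in a rigid action the pointwise stabilizer of a geodesic with three edges is finite.

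\subsection{3-Manifold Groups}

\begin{definition}
Let $H$ be a finitely generated group with a normal subgroup $C=\langle c\rangle$ that is trivial or infinite cyclic. Put $\Gamma=H/C$.
\begin{enumerate}
\item $H$ is of \emph{nil type} if $\Gamma$ is virtually abelian.
\item $H$ is a \emph{piece group} if $\Gamma$ is virtually torsion-free and acts properly by isometries on $\Hy^d$ with finite covolume. Here $d\in\{2,3\}$, and $d=2$ if $C\ne1$.
\end{enumerate}
A group is of \emph{Sol type} if it has a normal subgroup $A\rtimes\langle t\rangle$ of finite index, where $A=\Z^2$ and $t$ acts by a matrix $X\in\mathrm{SL}_2(\Z)$ with $|\tr X|>2$.
\end{definition}

In the last case $A$ is the Fitting subgroup of $A\rtimes\langle t\rangle$, so it is normal in the whole group. We write $\bar g$ for the image of a group element $g$ modulo $C$ or $A$, respectively.

\paragraph{Horoballs.}
For a piece group we fix a $\Gamma$-invariant family of horoballs, one at each parabolic fixed point, at mutual distance at least $1$. The complement of their interiors is the \emph{thick part}. We fix a point $o$ in it. The action on the thick part is cocompact, so there is $r_0$ such that every thick point lies within $r_0$ of $\Gamma o$.

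Let $B_1,B_2,\dots$ represent the finitely many orbits of horoballs. The stabilizer $P_i\le\Gamma$ of $B_i$ acts properly and cocompactly on the Euclidean space $\partial B_i$. Both $P_i$ and its preimage $\widetilde P_i\le H$ are virtually abelian.

\begin{proposition}\label{prop:structure}
Let $G$ contain $\pi_1(N)$ with finite index, where $N$ is a closed 3-manifold.
\begin{enumerate}
\item $G$ acts on a tree with finitely many orbits of edges and finite edge stabilizers. Each vertex stabilizer is finite or contains with finite index the group of a closed orientable aspherical 3-manifold.
\item Let $N$ be orientable and aspherical. Then $G$ is of nil type, of Sol type or a piece group, or $G$ acts on a tree, the \emph{JSJ tree}, with finitely many orbits of edges and such that:
\begin{enumerate}
\item the stabilizer of each vertex $x$ is a piece group, and the edges starting at $x$ correspond equivariantly to its horoballs;
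\item the edge stabilizers are virtually $\Z^2$ and undistorted in $G$;
\item the subgroups $C$ of adjacent vertices intersect trivially.
\end{enumerate}
\end{enumerate}
\end{proposition}

\begin{proof}
This is a combination of standard results, for which \cite{AFW} is a general reference. Passing to a finite cover, we assume that $N$ is orientable and that $\pi_1(N)$ is normal in $G$.

1. By accessibility \cite{Du}, $G$ splits over finite groups with finite or one-ended vertex groups. A one-ended vertex group meets $\pi_1(N)$ in a maximal one-ended subgroup. By the prime decomposition, this is the group of an aspherical summand of $N$.

2. Suppose first that $N$ is geometric. The geometries $\mathbb E^3$ and Nil give nil type, and Sol gives Sol type. In the remaining cases we may assume that $N$ is hyperbolic or a circle bundle over a closed orientable hyperbolic surface. Let $C$ be the center of $\pi_1(N)$. By Mostow rigidity or Nielsen realization \cite{Ke}, $G/C$ acts properly and cocompactly on $\Hy^3$ or $\Hy^2$.

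If $N$ is not geometric, we may assume after a further cover that each JSJ piece is hyperbolic or a product $\Sigma\times S^1$ with $\chi(\Sigma)<0$, see \cite[Section~4.1]{NS}. The fibers of adjacent pieces are not parallel. Every automorphism of $\pi_1(N)$ is induced by a homeomorphism \cite{Wa}, and homeomorphisms preserve the JSJ tori up to isotopy. Since a vertex of the dual tree is determined by its stabilizer, conjugation extends the action of $\pi_1(N)$ on this tree to $G$.

Let $H$ be a vertex stabilizer in $G$, and let $C$ be the center of $H\cap\pi_1(N)$. Then $H/C$ is a finite extension of the group of a cusped hyperbolic surface or 3-manifold, and it permutes the peripheral subgroups. Nielsen realization or Mostow-Prasad rigidity gives (a). Condition (c) says that adjacent fibers are not parallel. The JSJ tori are undistorted by \cite{KL}, see also \cite[Remark~4.7]{NS}.
\end{proof}

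\section{Short Descriptions of Group Elements}\label{sec:short}

\begin{lemma}\label{lem:fiber}
Let $H$ be of nil type or a piece group, with $C\neq1$. If $|c^j|_H\le n$, then $|j|=O(n^2)$.
\end{lemma}

\begin{proof}
The group $\Gamma$ is virtually abelian, virtually free or virtually a surface group, so its Dehn function is at most quadratic. Every conjugate of a defining relator of $\Gamma$ represents a bounded power of $c$ in $H$.
\end{proof}

\subsection{Virtually solvable groups}

Let $H$ be of nil type. Fix a free abelian normal subgroup $\Lambda\le\Gamma$ of finite index that acts trivially on $C$, and lifts $x_1,\dots,x_k$ of a basis of $\Lambda$. Every element has a unique \emph{standard form}
\[ r\,x_1^{i_1}\cdots x_k^{i_k}\,c^j, \]
where $r$ is from a fixed finite transversal and $j=0$ if $C=1$. By Lemma~\ref{lem:fiber}, elements of polynomial length have polynomial exponents. So we can search through all elements of polynomial length. In particular, if the word problem is in \LS, the standard form is a logspace normal form.

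\begin{lemma}\label{lem:solnf}
Let $G$ be of Sol type. Given a vector $a\in A$ in binary, a word representing $a$ can be computed in \LS. Moreover, $G$ has a logspace normal form.
\end{lemma}

\begin{proof}
Let $tat^{-1}=Xa$. Let $m\geq1$ be least with $|\tr X^m|\ge\|a\|_\infty$, and put $b=a/\tr X^m$. Since $X^m+X^{-m}$ is the scalar $\tr X^m$, we have $a=X^mb+X^{-m}b$. For $|i|\le m$ put $a_i=\lfloor X^ib\rfloor$, rounding each coordinate. Then the integer vectors $a_0$, $a-a_m-a_{-m}$ and $d_i=a_i-Xa_{i-1}$ are bounded by a constant. In $G$ we have
\[ a_m=d_m\,t\,d_{m-1}\,t\cdots d_1\,t\,a_0\,t^{-m}, \]
and there is a symmetric expression for $a_{-m}$. This gives a word for $a$, and all its letters are computable in \LS.

Every element of $G$ is uniquely $at^jr$ with $r$ from a finite transversal. Given a word, we find $a$, $j$ and $r$ by Reidemeister-Schreier rewriting and multiplication of affine matrices. Here $a$ has $O(n)$ bits and $|j|=O(n)$. Writing out $a$ as above gives a normal form.
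\end{proof}

\subsection{Piece groups}

Let $H$ be a piece group. We say that two points of $\Hy^d$ are \emph{near} each other if their distance is $O(\log n)$. The following is the standard estimate for paths in hyperbolic spaces \cite[III.H.1.6]{BH}.

\begin{lemma}\label{lem:log}
Let $w$ be a word of length $O(n)$. Every point of the geodesic $[o,wo]$ is near $w'o$ for some prefix $w'$ of $w$.
\end{lemma}

A \emph{code} is a binary string that lists the factors of a product in $\Gamma$ in a fixed self-delimiting way. Each factor is a generator of $\Gamma$, or an element of some $P_i$ in standard form with binary exponents. A code of length $\ell$ can be expanded in space $O(\ell)$ into a word of length $2^{O(\ell)}$. We call an element of $\Gamma$ \emph{short} if it has a code of length $O(\log n)$. Thus we can search through all short elements, for any fixed implied constant. Fixed lifts of the generators turn them into words over $H$.

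\begin{lemma}\label{lem:code}
Every $\gamma\in\Gamma$ has a code of length $O(1+d(o,\gamma o))$. In particular, if $\gamma o$ is near $\gamma'o$, then $\gamma^{-1}\gamma'$ is short.
\end{lemma}

\begin{proof}
Subdivide $[o,\gamma o]$ at thick points, so that each segment has length at most $1$ or is a full excursion into a horoball. As the horoballs are at distance at least $1$ from each other, $O(1+d(o,\gamma o))$ segments suffice. For each subdivision point $q$ choose $\gamma_q$ with $d(q,\gamma_qo)\le r_0$, taking $1$ and $\gamma$ at the ends. Then $\gamma$ is the product of the elements $\gamma_q^{-1}\gamma_{q'}$ over all segments $[q,q']$.

For a segment of length at most $1$, this element lies in a fixed finite set. Now let $[q,q']$ be an excursion of length $\ell$ into $gB_i$. The distance from $q$ to $q'$ along the horosphere is $2\sinh(\ell/2)$. Hence there are $p,p'\in P_i$ such that $gpo$ and $gp'o$ are at bounded distance from $q$ and $q'$, and $|p^{-1}p'|_{P_i}=O(e^{\ell/2})$. So $\gamma_q^{-1}\gamma_{q'}=s(p^{-1}p')s'$ with $s,s'$ from a fixed finite set. This has a code of length $O(1+\ell)$.
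\end{proof}

\begin{lemma}\label{lem:cusp}
Let $p\in P_i$. Each of the following conditions implies $|p|_{P_i}=O(n)$.
\begin{enumerate}
\item $|p|_\Gamma\le n$.
\item There is a horoball $B\ne B_i$ with $B=\gamma B_j$ and $pB=\gamma'B_{j'}$, where $|\gamma|_\Gamma,|\gamma'|_\Gamma\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the upper half-space model in which $B_i$ consists of the points of height at least $1$. Let $\pi$ be the vertical projection to $\R^{d-1}$. The group $P_i$ acts properly and cocompactly on $\R^{d-1}$ by Euclidean isometries. So it suffices to show $|p\pi(o)-\pi(o)|=O(n)$.

Two points of height at most $1$ and at distance $\ell$ have projections at distance at most $2\sinh(\ell/2)$. All points of $\Gamma o$ have height at most $1$. Therefore $|\pi(\gamma o)-\pi(o)|=O(|\gamma|_\Gamma)$ for all $\gamma$. This settles the first case.

In the second case, $B$ is a Euclidean ball of diameter at most $1$, and it is at bounded hyperbolic distance from $\gamma o$. So its point of tangency $\xi\in\R^{d-1}$ satisfies $|\xi-\pi(o)|=O(n)$. Likewise $|p\xi-\pi(o)|=O(n)$. As $p$ is an isometry of $\R^{d-1}$, the triangle inequality finishes the proof.
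\end{proof}

\begin{corollary}\label{cor:rigid}
The action on the JSJ tree is rigid.
\end{corollary}

\begin{proof}
Condition (R1) is part of Proposition~\ref{prop:structure}. Let $t$ be as in (R2). Let $C$ and $C'$ be the cyclic normal subgroups at the two ends of $\eps_e$. They fix all horoballs at their vertices, so both are normal subgroups of $T_e$. By Lemma~\ref{lem:cusp}, applied at each end, $t$ has length $O(n)$ in $T_e/C$ and in $T_e/C'$. The map $T_e\to T_e/C\times T_e/C'$ is injective, and subgroups of finitely generated virtually abelian groups are undistorted. Hence $|t|_{T_e}=O(n)$.
\end{proof}

\subsection{Britton reductions}\label{sec:britton}

Let $G$ have word problem in \LS{} and act rigidly on a tree. By (R1), a search decides whether a word represents an element of $T_e$, and if so rewrites it over the generators of $T_e$.

The next two lemmas are analogs of the logspace computation of Britton-reduced and cyclically reduced words in \cite{Weiss}. The scan in the first proof is the one used for free groups in \cite{EEO}. The rotation at the midpoint in the second is taken from \cite{Weiss}.

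\begin{lemma}\label{lem:reduce}
Given a path word, a reduced path word for the same element and with the same ends can be computed in \LS.
\end{lemma}

\begin{proof}
For $i<j$ we have $\theta_j=\bar\theta_i$ if and only if $e_j=\bar e_i$ and the factor strictly between the $i$-th and $j$-th edge letters lies in $T_{\bar e_i}$. This can be tested. In that case the factor $y_{e_i}\cdots y_{e_j}$ lies in $T_{e_i}$.

Copy the word from left to right. On reaching the $i$-th edge letter, look for the least $j>i$ with $\theta_j=\bar\theta_i$. If it exists, output $y_{e_i}\cdots y_{e_j}$ as a word over $H_{\iota(e_i)}$ and continue behind this factor. Otherwise copy the letter. The output is a path word. Its edges are edges of the input path that are never traversed backwards later on, so it is reduced.
\end{proof}

Call a closed reduced path word \emph{cyclically reduced} if it moves its starting vertex by the minimal distance among all vertices, and $g_0$ is empty in case $m\ge1$. For such words $m$ is a conjugacy invariant.

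\begin{lemma}\label{lem:cyclic}
Given a word, a cyclically reduced path word for a conjugate element, together with a conjugator, can be computed in \LS.
\end{lemma}

\begin{proof}
Compute a closed reduced path word $w$, say with $m$ edges. Its path is the geodesic from a vertex $x$ to $wx$. Consider the vertex reached after $\lfloor m/2\rfloor$ edges. If $w$ fixes some vertex, it fixes this one. If $w$ inverts an edge, this vertex is an end of that edge. Otherwise it lies on the axis of $w$. In each case it is moved by the minimal distance. Permute $w$ cyclically so that it starts there, and reduce again. If an edge letter remains, move $g_0$ to the end.
\end{proof}

\section{The Conjugacy Problem}\label{sec:cp}

We first solve the problem in the three types of geometric groups, and then pass to groups acting on trees.

\subsection{Conjugacy in geometric groups}

For nilpotent groups, the following approach by search appears in \cite{MW}. We need it for finite extensions as well.

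\begin{lemma}\label{lem:nil}
In a group of nil type, conjugate elements of length at most $n$ have a conjugator of polynomial length.
\end{lemma}

\begin{proof}
Let $z^{-1}uz=v$. After conjugating $u$ by an element of the transversal, we may assume $\bar z\in\Lambda$. Then $(1-L)\bar z=\bar u^{-1}\bar v$, where $L$ is the map $\lambda\mapsto\bar u^{-1}\lambda\bar u$ on $\Lambda$. There are only finitely many possibilities for $L$, so this equation has a solution of length $O(n)$. Conjugate $u$ by a lift of it. If $C=1$, we are done.

Otherwise we now have $v=uc^s$ with $s$ polynomial, and a conjugator lies in the preimage $Z$ of $\ker(1-L)$. For $g\in Z$ write $g^{-1}ug=uc^{\psi(g)}$. Since $Z$ centralizes $c$, the map $\psi:Z\to\Z$ is a homomorphism. The group $Z$ is generated by boundedly many elements of bounded length, and $\psi$ is polynomial on them by Lemma~\ref{lem:fiber}. So the solvable linear equation $\psi(g)=s$ has a solution with polynomial exponents.
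\end{proof}

\begin{proposition}\label{prop:sol}
Groups of Sol type have conjugacy search problem in \LS.
\end{proposition}

\begin{proof}
Every conjugator has the form $z=rt^ja$. We try all $r$ and replace $u$ by $r^{-1}ur$, so let $z=t^ja$. Let $L$ be the map $a\mapsto u^{-1}au$ on $A$. We claim that $z$ can be chosen with $|j|=O(n)$. The subgroup $\langle\bar t\rangle$ is normal and of finite index $k$ in $G/A$, so there are three cases.

If $\bar u$ inverts $\bar t$, then $\bar v=\bar u\bar t^{2j}$, and the claim follows.

If $\bar u$ has infinite order, then $\bar u^k=\bar t^s$ with $0<|s|=O(n)$. Multiplying $z$ on the left by a power of $u^k$ reduces $j$ modulo $s$.

Otherwise $\bar u=\bar v$ is one of the finitely many torsion elements that commute with $\bar t$. Then $L$ has finite order and commutes with $X$. The eigenlines of $X$ are irrational, so $L=\pm1$. If $L=-1$, the coset $uA$ consists of four $A$-conjugacy classes. These are permuted by $t$, so $j$ can be reduced modulo $24$. If $L=1$, identify $uA$ with $\Z^2$ using a fixed lift of $\bar u$. Conjugation by $A$ is trivial on it, and conjugation by $t$ is an affine map with a fixed point $x\in\Q^2$. Thus $X^{-j}(u-x)=v-x$. If $u=x$, take $j=0$. Otherwise both vectors are non-zero and have $O(n)$ bits and bounded denominators. Up to a constant factor, the product of the two eigencoordinates of such a vector is a non-zero value of a fixed rational quadratic form. So each eigencoordinate has absolute value between $2^{-O(n)}$ and $2^{O(n)}$. This forces $|j|=O(n)$ and proves the claim.

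We try all these $j$ and replace $u$ by $t^{-j}ut^j$. It remains to check that $b=u^{-1}v$ lies in $A$ and to solve $(1-L)a=b$ over $\Z$. If $\det(1-L)\ne0$, we use Cramer's rule. This covers the case where $\bar u$ has infinite order, and also $L=-1$. The case $L=1$ is trivial. In the remaining case $\bar u$ inverts $\bar t$. Then $L=X^iL_0$, where $L_0$ is from a fixed finite set and $L_0X=X^{-1}L_0$. With $s=\lfloor i/2\rfloor$ we get $L=X^sL_1X^{-s}$ for some $L_1\in\{L_0,XL_0\}$. The system becomes $(1-L_1)(X^{-s}a)=X^{-s}b$, which we solve using the Smith normal form of the fixed matrix $1-L_1$. Lemma~\ref{lem:solnf} turns $a$ into a word.
\end{proof}

\begin{proposition}\label{prop:piece}
A piece group with word problem in \LS{} has conjugacy search problem in \LS.
\end{proposition}

\begin{proof}
We show that conjugate words $u$ and $v$ have a conjugator of the form
\begin{equation}\label{eq:cand}
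u'\,\beta\,y^k\,\beta'\,v'^{-1}\,c^j .
\end{equation}
Here $u'$ and $v'$ are prefixes of $u$ and $v$, the words $\beta$ and $\beta'$ are lifts of short elements, $y$ is from a fixed finite set, and $k$ and $j$ are polynomial. A search through these words then proves the proposition.

It suffices to find a conjugator $z$ that agrees modulo $C$ with a word $z_0=u'\beta y^k\beta'v'^{-1}$. Indeed, let $z=z_0c^j$. If $v$ commutes with $c$, then $z_0$ is a conjugator. Otherwise $z_0^{-1}uz_0=c^{2j}v$, and $j$ is polynomial by Lemma~\ref{lem:fiber}.

Let $z$ be any conjugator. We call the points $u^lu'o$, with $l\in\Z$ and $u'$ a prefix of $u$, the \emph{$u$-vertices}.

\emph{Case 1: $\bar u$ is loxodromic.} Every axis meets the thick part, so translation lengths in $\Gamma$ are bounded below by some $\tau>0$. Let $\Hy^d$ be $\delta$-hyperbolic, and fix $m$ with $m\tau>2\delta$. Let $p_l$ be the projection of $u^lo$ to the axis of $\bar u$. A point $q\in[p_l,p_{l+1}]$ is within $2\delta$ of one of the other three sides of the quadrilateral with corners
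\[ p_{l-m},\quad u^{l-m}o,\quad u^{l+m+1}o,\quad p_{l+m+1}. \]
Its distance from the two sides perpendicular to the axis is at least $m\tau$. So it is within $2\delta$ of $[u^{l-m}o,u^{l+m+1}o]$. By Lemma~\ref{lem:log}, every point of the axis is therefore near a $u$-vertex.

The same holds for $v$, and $z$ maps the axis of $\bar v$ onto that of $\bar u$. Hence some $u^lu'o$ is near some $zv^{l'}v'o$. By Lemma~\ref{lem:code}, the conjugator $u^{-l}zv^{l'}$ equals $u'\beta v'^{-1}$ modulo $C$, with $\beta$ short.

\emph{Case 2: $\bar u$ is parabolic.} Let $B$ be the horoball preserved by $\bar u$, normalized as the set of points of height at least $1$. A power $u^m$, with $m$ bounded, acts as a horizontal translation whose length is at least a constant $\tau>0$. The geodesic $[o,u^mo]$ starts at height at most $1$ and reaches height at least $\tau/2$. So it passes within bounded distance of $\partial B$. By Lemma~\ref{lem:log} and the invariance of $B$, some point of $\partial B$ is near a point $u'o$.

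Every point of $\partial B$ is at bounded distance from some $\gamma o$ such that $\gamma^{-1}B$ is one of the $B_i$. Hence there is $g=u'\beta$, with $\beta$ short, such that $g^{-1}ug\in\widetilde P_i$. Similarly there is $h=v'\beta'$ with $h^{-1}vh\in\widetilde P_{i'}$. The element $g^{-1}zh$ conjugates one of these parabolic elements to the other, so it maps $B_{i'}$ to $B_i$. Thus $i=i'$ and $g^{-1}zh\in\widetilde P_i$.

By Lemmas~\ref{lem:cusp} and~\ref{lem:fiber}, $g^{-1}ug$ and $h^{-1}vh$ have polynomial length in $\widetilde P_i$. By Lemma~\ref{lem:nil} they have a conjugator $t$ of polynomial length in $\widetilde P_i$. Then $\bar t$ is short, and $gth^{-1}$ is a conjugator of the required form.

\emph{Case 3: $\bar u$ has finite order.} This order is bounded. The circumcenter $q$ of the orbit $\langle\bar u\rangle o$ is fixed by $\bar u$ and lies in the convex hull of the orbit. So $q$ is at bounded distance from a geodesic between two orbit points. By Lemma~\ref{lem:log} it is near a $u$-vertex and hence, being fixed, near some $u'o$. If $q$ lies inside a horoball, then $\bar u$ preserves that horoball, and we replace $q$ by the closest point of its boundary. That point is fixed too, and it is near $q$ because $u'o$ is thick. So we may assume that $q$ is thick.

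Only finitely many elements of $\Gamma$ fix a point within $r_0$ of $o$. Choose one representative for each of their conjugacy classes, and lift it to $H$. We obtain $g=u'\beta$ and $h=v'\beta'$, with $\beta$ and $\beta'$ short, such that
\[ g^{-1}ug=fc^{i},\qquad h^{-1}vh=fc^{i'} \]
for one of the chosen lifts $f$. If $C=1$, then $gh^{-1}$ is a conjugator. Otherwise $i$ and $i'$ are polynomial by Lemma~\ref{lem:fiber}. The preimage of the centralizer of $\bar f$ acts by conjugation on $fC\cong\Z$ through maps of the form $i\mapsto\pm i+s$, and some element of it sends $i$ to $i'$. Its image is a subgroup of the infinite dihedral group. So there are elements $y$ and $r$, depending only on $f$, such that $y$ acts as a translation and each of these maps is induced by some $y^k$ or $y^kr$. If the translation is trivial, take $k=0$; otherwise $|k|=O(1+|i|+|i'|)$. Hence $gy^kh^{-1}$ or $gy^krh^{-1}$ is a conjugator of the required form.
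\end{proof}

\subsection{Conjugacy in groups acting on trees}

Let $G$ be as in Section~\ref{sec:britton}. The next three lemmas give a quantitative form of the classical conjugacy criterion for graphs of groups, which also underlies \cite{Pr1,Weiss}.

\begin{lemma}\label{lem:hyp}
Let $u=y_{e_1}g_1\cdots y_{e_m}g_m$, with $m\geq1$, and $v$ be conjugate cyclically reduced path words of length at most $n$. Then $t^{-1}ut$ equals a cyclic permutation of $v$ for some $t\in T_{e_1}$ of polynomial length.
\end{lemma}

\begin{proof}
Let $z^{-1}uz=v$. Suppose first that $u$ inverts an edge. Then $m=1$, and $\eps_{e_1}$ is the only inverted edge up to orientation. The same holds for the first edge of $v$, so $z$ maps that edge to $\eps_{e_1}$ or its reverse. Hence $v$ also begins with $y_{e_1}$, and $u$, $v$ and $z$ lie in the setwise stabilizer $K$ of $\{\eps_{e_1},\overline{\eps_{e_1}}\}$. This group contains $T_{e_1}$ with index two, so it is virtually abelian and undistorted. Lemma~\ref{lem:nil} gives a conjugator of polynomial length in $K$. After multiplying it on the left by $u$ if necessary, it lies in $T_{e_1}$.

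Otherwise the paths of $u$ and $v$ are fundamental domains of their axes, and $z$ maps the oriented axis of $v$ onto that of $u$. So $z^{-1}\eps_{e_1}=v^lv'\eps_{e_1}$, where $v'$ is the prefix preceding one of the edge letters of $v$. Put $t=zv^lv'\in T_{e_1}$. Then $t^{-1}ut$ is the cyclic permutation
\[ v'^{-1}vv'=y_{f_1}h_1\cdots y_{f_m}h_m,\qquad f_1=e_1. \]
The element $t$ maps the axis of this word to the axis of $u$ and fixes $\eps_{e_1}$. Comparing the edges just before and just after $\eps_{e_1}$ gives
\[ t\,h_m^{-1}\eps_{\bar f_m}=g_m^{-1}\eps_{\bar e_m},\qquad \phi_{e_1}(t)\,h_1\eps_{f_2}=g_1\eps_{e_2}, \]
with indices modulo $m$. The edges $\eta=h_m^{-1}\eps_{\bar f_m}$ and $\eta'=h_1\eps_{f_2}$ differ from $\eps_{e_1}$ and $\eps_{\bar e_1}$, respectively, because an axis does not backtrack. So (R2) bounds $t$.
\end{proof}

\begin{lemma}\label{lem:shorten}
If $t\in T_e$ is conjugate in $G$ to an element of length at most $n$, then it is conjugate in $T_e$ to an element of length $O(n)$. If $t$ has finite order, it is conjugate in $T_e$ to an element of bounded length.
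\end{lemma}

\begin{proof}
Let $\Lambda\le T_e$ be free abelian and normal of finite index $m$. Write $t=r\lambda$ with $\lambda\in\Lambda$ and $r$ in a transversal. Let $L$ be the action of $r$ on $\Lambda$, and put $S=1+L+\dots+L^{m-1}$. In additive notation, $t^m=r^m+S\lambda$.

We have $|t^{mk}|_G\le mkn+s$ for all $k\geq1$, with $s$ independent of $k$. As $\Lambda$ is undistorted, letting $k\to\infty$ gives $|t^m|_\Lambda=O(n)$. Hence $S\lambda$ has length $O(n)$. If $t$ has finite order, then $t^m$ is trivial and $S\lambda$ is bounded.

Conjugation by $\Lambda$ changes $\lambda$ by an arbitrary element of $(1-L)\Lambda$, which has finite index in $\ker S$. So we can achieve $|\lambda|_\Lambda=O(1+|S\lambda|_\Lambda)$.
\end{proof}

Let $u\in H_a$ and $v\in H_b$. A \emph{chain} from $u$ to $v$ is a sequence of pairs $(e_1,t_1),\dots,(e_k,t_k)$ such that $y_{e_1}\cdots y_{e_k}$ is a path word from $a$ to $b$, each $t_i$ lies in $T_{e_i}$, and
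\[ u\sim t_1,\qquad \phi_{e_i}(t_i)\sim t_{i+1}\quad(1\le i<k),\qquad \phi_{e_k}(t_k)\sim v. \]
Here $\sim$ denotes conjugacy within the respective vertex group. For $k=0$ the condition is that $a=b$ and $u\sim v$.

\begin{lemma}\label{lem:ell}
Elements $u\in H_a$ and $v\in H_b$ of length at most $n$ are conjugate in $G$ if and only if there is a chain from $u$ to $v$ with $k=O(1)$ and all $|t_i|=O(n)$.
\end{lemma}

\begin{proof}
A chain yields a conjugator $g_0y_{e_1}g_1\cdots y_{e_k}g_k$, where the $g_i$ are the conjugators in the vertex groups.

Conversely, write a conjugator $z$ as a reduced path word from $a$ to $b$, with prefixes $z_i$ preceding the edge letters. Since $u$ fixes $x_a$ and $zx_b$, it fixes the whole path. So the elements $t_i=z_i^{-1}uz_i\in T_{e_i}$ form a chain. It remains a chain if $t_i$ is replaced by a $T_{e_i}$-conjugate. By Lemma~\ref{lem:shorten} we may thus assume $|t_i|=O(n)$.

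If $u$ has infinite order, then $k\le2$, since stabilizers of geodesics with three edges are finite. If $u$ has finite order, we may take the pairs $(e_i,t_i)$ from a fixed finite set. Cutting out the part between two equal pairs leaves a chain, so again $k$ can be bounded.
\end{proof}

\begin{proposition}\label{prop:treecp}
Let $G$ have word problem in \LS{} and act rigidly on a tree. If the vertex stabilizers have conjugacy search problem in \LS, then so does $G$.
\end{proposition}

\begin{proof}
Make both inputs cyclically reduced by Lemma~\ref{lem:cyclic}. If their numbers of edge letters differ, they are not conjugate. If the common number is positive, search through the cyclic permutations and the elements $t$ of Lemma~\ref{lem:hyp}. If it is zero, search through the chains of Lemma~\ref{lem:ell}, using the algorithms for the vertex groups. In either case, combine the conjugator found with those from Lemma~\ref{lem:cyclic}.
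\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
A compact manifold with boundary is a retract of its double, which is closed. So it suffices to treat a group $G$ that contains a closed 3-manifold group with finite index. By Theorem~\ref{thm:wp}, all finitely generated subgroups of $G$ have word problem in \LS.

First let the manifold be orientable and aspherical, and apply part 2 of Proposition~\ref{prop:structure}. The three geometric types are covered by Lemma~\ref{lem:nil} and Propositions~\ref{prop:sol} and~\ref{prop:piece}. Otherwise $G$ acts on the JSJ tree, rigidly by Corollary~\ref{cor:rigid}, with piece groups as vertex stabilizers. Then Proposition~\ref{prop:treecp} applies.

In general, apply Proposition~\ref{prop:treecp} once more, to the action in part 1 of Proposition~\ref{prop:structure}.
\end{proof}

Pr\'eaux \cite[Theorems C and E]{Pr2} reduces two further problems to conjugacy in 3-manifold groups. The first reduction compares a loop with its mirror image in the double along a boundary surface. The second multiplies both inputs by the stable letter of a mapping torus. Both are computable in \LS, which gives the following.

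\begin{corollary}
The following problems are in \LS.
\begin{enumerate}
\item For a fixed compact 3-manifold $M$ and a fixed compact connected surface $F\subseteq\partial M$, decide whether a given loop can be freely homotoped into $F$.
\item For a fixed automorphism $\phi$ of a closed surface group, decide on input $u,v$ whether $\phi(g)ug^{-1}=v$ for some $g$.
\end{enumerate}
\end{corollary}

\section{Normal Forms}\label{sec:nf}

A normal form must not depend on the input word, whereas our short descriptions do. We therefore define a sequence of intermediate elements in terms of the group element alone, and then show that each of them has a short description relative to any input word.

\begin{proposition}\label{prop:piecenf}
A piece group with word problem in \LS{} has a logspace normal form.
\end{proposition}

\begin{proof}
Suppose that we have a logspace normal form for $\Gamma$. Its lift to $H$ differs from the input by a power $c^j$. By Lemma~\ref{lem:fiber} we find $j$ by a search, and we append $c^j$. So it suffices to treat $\Gamma$.

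We may replace $\Gamma$ by a commensurable group. Thus we may assume that it is torsion-free, and that it is free, of finite index in a cocompact hyperbolic triangle group, or a lattice in $\mathrm{PSL}_2(\mathbb C)$. Free groups are covered by \cite{EEO}. In the other cases $\Gamma$ can be conjugated to have algebraic matrix entries \cite[Chapter~3]{MR}. So we may assume that it acts on the hyperboloid model by matrices over a real number field. We take $o=(1,0,\dots,0)$ and shrink the horoballs so that $o$ is thick. Then $\|g\|=\cosh d(o,go)$ is an entry of the matrix of $g$.

Fix an integer $D\ge2e^{2r_0}$, and for $\gamma\in\Gamma$ put
\[ K(\gamma)=\{\,g\in\Gamma : \|g\|\cdot\|g^{-1}\gamma\|\le D\,\|\gamma\|\,\}. \]
Since $e^x/2\le\cosh x\le e^x$ for $x\geq 0$, this set contains every $g$ for which $go$ is within $r_0$ of $[o,\gamma o]$. Conversely, $g\in K(\gamma)$ implies
\[ d(o,go)+d(go,\gamma o)\le d(o,\gamma o)+\log(4D), \]
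so $go$ is at bounded distance from $[o,\gamma o]$. Order $K(\gamma)$ by $\|g\|$, and break ties by the lexicographic order on matrices. The first element is $1$. Let
\[ 1=g_0<g_1<\dots<g_s=\gamma \]
be the elements up to $\gamma$. Define $\nf(\gamma)$ as the concatenation of the expansions of the shortlex-first codes of the elements $g_{i-1}^{-1}g_i$. This word depends only on $\gamma$.

Let $w$ be a word of length at most $n$ for $\gamma$. By Lemmas~\ref{lem:log} and~\ref{lem:code}, every $g\in K(\gamma)$ equals $w'\beta$ for a prefix $w'$ and a short $\beta$. So $g$ can be stored in $O(\log n)$ bits. Membership in $K(\gamma)$ and the order can be decided exactly from the matrices. Hence a search leads from $g_{i-1}$ to $g_i$.

It remains to see that $g_{i-1}^{-1}g_i$ is short, so that its first code can be found by a search too. An excursion of length $\ell$ into a horoball reaches depth $\log\cosh(\ell/2)$. By Lemma~\ref{lem:log}, every point of $[o,\gamma o]$ is near the thick part, so its excursions have length $O(\log n)$. Each of its thick points is within $r_0$ of $go$ for some $g\in K(\gamma)$. Therefore $d(o,g_io)-d(o,g_{i-1}o)=O(\log n)$. Both points are at bounded distance from $[o,\gamma o]$, so they are near each other. Lemma~\ref{lem:code} finishes the proof.
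\end{proof}

\begin{proposition}\label{prop:treenf}
Let $G$ have word problem in \LS{} and act rigidly on a tree with torsion-free edge stabilizers. If the vertex stabilizers have logspace normal forms, then so does $G$.
\end{proposition}

\begin{proof}
Write $\nf$ for the normal forms of the vertex groups. Let $\eta$ be an edge starting at $x_a$, in the orbit $f$. Define $\name(\eta)$ as the shortlex-least word $\nf(g)$ with $g\in H_a$ and $g\eps_f=\eta$, followed by a symbol for $f$. The name determines $\eta$, and its length bounds the size of $\eta$. If $\eta$ is given as $g\eps_f$ with $g$ of polynomial length, then its name has polynomial length. By (R1) it then comes from some $gs$ with $s\in T_f$ of polynomial length, so a search finds it.

Given a word for $\gamma\in G$, compute a reduced closed path word
\[ w=g_0y_{e_1}g_1\cdots y_{e_m}g_m \]
at the base orbit $a_0$. Its path $\theta_1,\dots,\theta_m$ is the geodesic from $x_{a_0}$ to $\gamma x_{a_0}$. So the orbits $e_i$ and the cosets
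\[ W_i=\{\,g\in G: g\eps_{e_i}=\theta_i\,\}=w_iT_{e_i} \]
depend only on $\gamma$. Give each $g\in W_i$ the label
\[
\lambda_i(g)=\begin{cases}
\nf(g) & \text{if } i=1,\\
\name(g^{-1}\bar\theta_{i-1})\ \#\ \name\bigl((gy_{e_i})^{-1}\theta_{i+1}\bigr) & \text{if } 1<i<m,\\
\nf\bigl((gy_{e_m})^{-1}\gamma\bigr) & \text{if } i=m>1.
\end{cases}
\]
The map $\lambda_i$ depends only on $\gamma$, and it is injective. This is clear in the first and last case. In the middle case, equal labels for $g$ and $g'$ mean that $g'g^{-1}$ fixes $\theta_{i-1}$, $\theta_i$ and $\theta_{i+1}$. Then $g'g^{-1}$ has finite order and lies in an edge stabilizer, so it is trivial.

Let $w_it_i$ be the element of $W_i$ with the shortlex-least label. This label is no longer than $\lambda_i(w_i)$, so it has polynomial length. We claim that $t_i$ has polynomial length in $T_{e_i}$. In the first and last case the label represents $g_0t_1$ or $\phi_{e_m}(t_m)^{-1}g_m$, and the claim follows from (R1). In the middle case apply (R2) to $t_i^{-1}$, with $\eta=g_{i-1}^{-1}\eps_{\bar e_{i-1}}$ and $\eta'=g_i\eps_{e_{i+1}}$. The two names in the label are those of $t_i^{-1}\eta$ and $\phi_{e_i}(t_i)^{-1}\eta'$, so all four edges have polynomial size. Thus each $t_i$ can be found by a search, independently of the others.

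Put $\hat g_i=\phi_{e_i}(t_i)^{-1}g_it_{i+1}$, omitting the first factor for $i=0$ and the last for $i=m$. These elements of the vertex groups are determined by $\gamma$ and the elements $w_it_i$, and hence by $\gamma$ alone. The word
\[ \nf(\hat g_0)\,y_{e_1}\,\nf(\hat g_1)\cdots y_{e_m}\,\nf(\hat g_m) \]
represents $\gamma$ and is the desired normal form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By passing to the double and to the orientation cover, we may assume that the manifold is closed and orientable.

If it is aspherical, its group is torsion-free, and we apply part 2 of Proposition~\ref{prop:structure}. For nil type we use the standard form, for Sol type Lemma~\ref{lem:solnf}, and for piece groups Proposition~\ref{prop:piecenf}. In the remaining case, Corollary~\ref{cor:rigid} and Propositions~\ref{prop:piecenf} and~\ref{prop:treenf} apply.

In general, the group is a free product of finite groups, infinite cyclic groups and groups of closed orientable aspherical manifolds. It acts on its Bass-Serre tree with trivial edge stabilizers, and Proposition~\ref{prop:treenf} applies once more.
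\end{proof}

\end{document}
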